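\documentclass{article}
\usepackage{amsmath,amssymb}
\title{On the growth of stable commutator length\\ in finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathop{\rm E}\nolimits}
\newcommand{\scl}{\mathop{\rm scl}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a finitely generated perfect group. Call a probability measure $\mu$ on $G$ {\it admissible} if it is symmetric and its support is a finite generating set. Let $X_n$ be the product of $n$ independent elements with law $\mu$. When $\mu$ is uniform on a set $S$, this is the {\it simple} random walk on $S$. We study the function
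$$
L_n=\E \scl(X_n),\qquad \scl(g)=\lim_{k\to\infty}\frac{{\rm cl}(g^k)}{k},
$$
where ${\rm cl}(g)$ is the least number of commutators with product $g$. Thus $L_n$ is the drift of the walk measured in stable commutator length.

Calegari and Maher \cite{CM} showed that, unless $\scl$ vanishes identically, its order of growth along the walk is at least $\sqrt n$ and at most $n/\log n$. Both extremes occur. The order is $\sqrt n$ if the space of homogeneous quasimorphisms is nonzero and finite dimensional (see also \cite{BjH}). It is $n/\log n$ for non-elementary hyperbolic groups, and more generally for groups with a suitably nondegenerate action on a hyperbolic space. This leads to the question, which goes back to \cite{CM}, whether a finitely presented group can have any other order of growth.

We show that it can. We construct a finitely presented perfect group with the following property. For each $\varepsilon>0$ there are a simple random walk on it and a number $\delta>0$ such that
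$$
n^{1-\varepsilon}\le \scl(X_n)\le n^{1-\delta}
$$
with probability tending to $1$, and $L_n$ obeys the same bounds for large $n$. In particular the order of growth depends on the generating set, and one finitely presented group has infinitely many intermediate orders. An upper bound $L_n\le Cn^{1-\delta}$ holds for every admissible measure on this group. We do not compute the exact exponents.

The group resembles a wreath product, with lamps indexed by a Cantor set. Its quasimorphisms are averages of a translation number over invariant measures, a construction that goes back to Ruelle \cite{Ru} (see also \cite{GG}). To present it finitely we derive infinitely many commutation relations from linear identities, as in \cite{Ba} and \cite{KM}. The upper bound combines a version of the avalanche principle \cite{GS} with a concavity estimate for a sum of square roots of local times, of the kind used for wreath products in \cite{Er}. For the lower bound we adapt a quasimorphism to subwords of logarithmic length, as is done in \cite{CM}.

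\section{Auxiliary statements about the group of lamps}

We recall some facts from \cite[Chapter 2]{Ca}. A function $\varphi$ on a group is a {\it quasimorphism} if its defect
$$D(\varphi)=\sup_{g,h}|\varphi(gh)-\varphi(g)-\varphi(h)|$$
is finite. It is {\it homogeneous} if $\varphi(g^k)=k\varphi(g)$ for all $k\in\Z$. A homogeneous quasimorphism is invariant under conjugation and additive on commuting elements, and it vanishes if it is bounded. Every quasimorphism $\varphi$ is within $D(\varphi)$ of a homogeneous one of defect at most $2D(\varphi)$. Bavard's duality theorem says that in a perfect group
$$
\scl(g)=\sup_\varphi \frac{|\varphi(g)|}{2D(\varphi)},
$$
where $\varphi$ runs over the nonzero homogeneous quasimorphisms.

A group is {\it superperfect} if its first and second integral homology groups vanish. Universal central extensions of perfect groups are superperfect, and so are finite products of superperfect groups. A homomorphism from a superperfect group lifts uniquely through any central extension of its target.

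We use three facts about $\SL_2(\Z[1/6])$. It is finitely presented \cite{BS}. Each of its elements is a product of at most $9$ elementary matrices \cite{MRS}. Its second homology is a finitely generated group of rank one \cite{Hu}. Every elementary matrix in this group is the commutator of ${\rm diag}(2,1/2)$ with an elementary matrix. Hence every element is a product of $9$ commutators.

Let $P$ be the universal central extension of $\SL_2(\Z[1/6])$. It is finitely presented and superperfect. It maps to the universal cover of $\SL_2(\R)$, and so it acts on the hyperbolic plane $\Hy$ and on the universal cover $\R$ of the boundary circle $\R/\Z$. Let $\tau(p)$ be the translation number of $p\in P$ on $\R$. This is a homogeneous quasimorphism of defect at most $1$.

\begin{lemma}\label{lamp}
There are $p_0,p_1\in P$ such that, for every even $R$ and for independent uniform $b_1,\dots,b_R\in\{0,1\}$,
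$$
\E \tau(p_{b_1}\cdots p_{b_R})\ge \frac R2\bigl(\tau(p_0)+\tau(p_1)\bigr)+\frac R{24}.
$$
Every homogeneous quasimorphism on $P$ is a multiple of $\tau$.
\end{lemma}
{\bf Proof.}
The matrices
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$
are parabolic and conjugate in $\SL_2(\Z)$. Let $h_0,h_1$ be the lifts to $\R$ of their boundary maps that have fixed points. Inverting both matrices if necessary, we have $h_b(t)\ge t$ for all $t$. The product of the matrices acts on the circle with order $3$, so $h_0h_1$ has translation number at least $1/3$.

Deleting letters from a positive word in $h_0,h_1$ does not increase its translation number. The expected number of $j\le R/2$ with $(b_{2j-1},b_{2j})=(0,1)$ is $R/8$. Hence $h_{b_1}\cdots h_{b_R}$ has expected translation number at least $R/24$. Take for $p_0,p_1$ any preimages of the two matrices. Then $p_b$ acts as $h_b$ followed by the translation by the integer $\tau(p_b)$, and the inequality follows. It also shows that $\tau\ne0$.

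A homogeneous quasimorphism on $P$ restricts to a homomorphism on the central kernel of $P\to\SL_2(\Z[1/6])$. If this homomorphism is zero, then the quasimorphism is bounded, because each element of $P$ is a product of $9$ commutators and an element of the kernel. The kernel has rank one, so the second assertion follows.

\medskip
Identify $\SL_2(\R)$ with the group of matrices
$\left(\begin{smallmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{smallmatrix}\right)$,
$|\alpha|^2-|\beta|^2=1$, and $\Hy$ with the unit disc with centre $o$. For $p\in P$ put
$$
\xi(p)=\frac{\beta(p)}{\alpha(p)},\qquad
\zeta(p)=\frac{\overline{\beta(p)}}{\alpha(p)},\qquad
\|p\|=d(o,po).
$$
Then $|\xi|,|\zeta|<1$ and $|\alpha(p)|=\cosh(\|p\|/2)$. Multiplying matrices gives
\begin{equation}\label{mult}
\begin{split}
\alpha(pq)&=\alpha(p)\alpha(q)\bigl(1+\xi(p)\zeta(q)\bigr),\\
\xi(pq)-\xi(q)&=\frac{\xi(p)}{\alpha(q)^2\bigl(1+\xi(p)\zeta(q)\bigr)}.
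\end{split}
\end{equation}
Let $\vartheta$ be the continuous branch of $\arg\alpha$ on the universal cover of $\SL_2(\R)$ that vanishes at the identity. We regard it as a function on $P$. Then $\vartheta(p^{-1})=-\vartheta(p)$, and
$$
\partial(p,q):=\vartheta(pq)-\vartheta(p)-\vartheta(q)
=\arg\bigl(1+\xi(p)\zeta(q)\bigr)\in(-\pi/2,\pi/2).
$$
The element $p$ moves $t\in\R$ by $\bigl(\vartheta(p)+\arg(1+\xi(p)e^{-2\pi it})\bigr)/\pi$. Therefore $|\tau-\vartheta/\pi|\le1/2$.

\begin{definition}
Let $0<\eta<1$. A pair $(p,q)$ is $\eta$-good if $|\alpha(q)|^2\ge\eta^{-3}$ and $|1+\xi(p)\zeta(q)|\ge2\eta$. Otherwise it is $\eta$-bad.
\end{definition}

\begin{lemma}\label{local}
Let $q_1,\dots,q_N\in P$, and let $J$ be the number of $\eta$-bad pairs $(q_i,q_{i+1})$. Then
$$
\Bigl|\vartheta(q_1\cdots q_N)-\sum_{i\le N}\vartheta(q_i)-\sum_{i<N}\partial(q_i,q_{i+1})\Bigr|\le N\eta+\pi J.
$$
\end{lemma}
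{\bf Proof.}
Suppose first that $J=0$, and put $r_i=q_1\cdots q_i$. We claim that $|\xi(r_i)-\xi(q_i)|\le\eta^2$. This is clear for $i=1$. If it holds for $i$, then the segment from $1+\xi(q_i)\zeta(q_{i+1})$ to $1+\xi(r_i)\zeta(q_{i+1})$ has length at most $\eta^2$, and its distance from $0$ is at least $\eta$. By (\ref{mult}) the claim holds for $i+1$. The same segment shows that
$$|\partial(r_i,q_{i+1})-\partial(q_i,q_{i+1})|\le\eta.$$
Summing over $i$ settles the case $J=0$.

In general, cut the product at the bad pairs. Each cut changes $\vartheta$ by at most $\pi/2$ and removes from the second sum a term of size at most $\pi/2$. This proves the lemma.

\medskip
For a profinite space $K$ let $C(K,P)$ be the group of locally constant functions $K\to P$. For a clopen set $U$ and $p\in P$, let $p_U$ be the function equal to $p$ on $U$ and to $1$ elsewhere. We have $[p_U,q_{U'}]=[p,q]_{U\cap U'}$. Since $P$ is perfect, it follows that $C(\{0,1\}^I,P)$ is generated by the elements $p_{\{\omega_i=b\}}$.

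\begin{definition}
Let $\iota:P\to E$ be a homomorphism. A splitting of $\iota$ is a pair $e=(e^0,e^1)$ of homomorphisms $P\to E$ with commuting images such that $\iota(p)=e^0(p)e^1(p)$. A family $(e_i)_{i\in I}$ of splittings is compatible if there is a homomorphism $C(\{0,1\}^I,P)\to E$ taking each $p_{\{\omega_i=b\}}$ to $e_i^b(p)$.
\end{definition}
By the preceding remark such a homomorphism is unique.

\begin{lemma}\label{three}
A family of splittings of $\iota$ is compatible if all its subfamilies with at most three members are compatible.
\end{lemma}
{\bf Proof.}
By uniqueness it is enough to treat $I=\{1,\dots,k\}$. We use induction on $k\ge4$. For $i>1$ the pair $(e_1,e_i)$ is compatible. Let $e_i^{bc}(p)$ be the image of $p_{\{\omega_1=b,\ \omega_i=c\}}$ under the corresponding homomorphism. For $b=0,1$ let $E_b$ be generated by all the elements $e_i^{bc}(p)$. It contains $e_1^b(P)$.

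The subgroups $E_0$ and $E_1$ commute, because the triples $(e_1,e_i,e_j)$ are compatible. So multiplication $E_0\times E_1\to E_0E_1$ is a central extension.

The induction hypothesis for $e_2,\dots,e_k$ gives a homomorphism $\theta$ on $C(\{0,1\}^{k-1},P)$. Its image lies in $E_0E_1$, since $e_i^c(p)=e_i^{0c}(p)e_i^{1c}(p)$. Its domain is superperfect, so it lifts to a homomorphism $(\theta_0,\theta_1)$ into $E_0\times E_1$. On constant functions both $(\theta_0,\theta_1)$ and $(e_1^0,e_1^1)$ are lifts of $\iota$, so they coincide there.

Write a function on $\{0,1\}^k$ as the pair $(u_0,u_1)$ of its restrictions to $\{\omega_1=0\}$ and $\{\omega_1=1\}$. Then $(u_0,u_1)\mapsto\theta_0(u_0)\theta_1(u_1)$ is the required homomorphism.

\section{Construction of the group}

Fix a finitely presented perfect group $A$ containing a non-abelian free subgroup, for instance $\SL_2(\Z[1/6])$. Let $V=\F^6$, with basis $v_1,\dots,v_6$. Denote the factors of $A^6$ by $A_1,\dots,A_6$, and let $\Delta:A\to A^6$ be the diagonal map. The groups $\GL(V)$ and $A^6$ act on $V\otimes\F[A]$ by
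$$
g(v\otimes f)=gv\otimes f,\qquad (a_1,\dots,a_6)(v_i\otimes f)=v_i\otimes a_if\qquad(f\in A).
$$
Let $\Gamma_0$ be the quotient of $A^6*\GL(V)$ by the relations saying that $\Delta(A)$ commutes with $\GL(V)$. This group is finitely presented and perfect, and it acts on $V\otimes\F[A]$.

Let $T$ be Thompson's group, acting on $\Omega=\Z[1/2]/\Z$ (see \cite{CFP}). It is finitely presented and simple. It is transitive on ordered pairs of distinct points and on three-element subsets, and the stabilizer of a point is finitely generated. Put
$$
\Gamma=\Bigl(\bigoplus_{x\in\Omega}\Gamma_0\Bigr)\rtimes T .
$$
A permutational wreath product of finitely presented groups is finitely presented if the stabilizers are finitely generated and there are finitely many orbits on pairs \cite{Co}. So $\Gamma$ is finitely presented. We identify $\Gamma_0$ with its copy at $0\in\Omega$.

The group $\Gamma$ acts linearly on $W=\bigoplus_{x\in\Omega}V\otimes\F[A]$. For $v\ne0$ and $f\in A$, let $[x,v,f]$ be the vector $v\otimes f$ in the summand $x$. The vectors $[x,v_i,f]$ form a basis of $W$. Hence $K={\rm Hom}(W,\F)$ is a Cantor set, with coordinates $\omega([x,v_i,f])$, on which $\Gamma$ acts by $(\gamma\omega)(w)=\omega(\gamma^{-1}w)$.

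\begin{definition}
From now on $G=C(K,P)\rtimes\Gamma$.
\end{definition}
We abbreviate $p_{\{\omega(w)=b\}}$ to $p_w^b$. Then $\gamma p_w^b\gamma^{-1}=p_{\gamma w}^b$.

\begin{proposition}\label{fp}
The group $G$ is perfect and finitely presented.
\end{proposition}
{\bf Proof.}
It is perfect because it is generated by perfect subgroups.

Choose $g_i\in\GL(V)$ with $g_iv_1=v_i$. Let $\Sigma\subset\Gamma$ be generated by the stabilizer of $0$ in $T$, the copy of $\Gamma_0$ at $1/2$, the stabilizer of $v_1$ in $\GL(V)$, and the subgroups $g_i^{-1}A_jg_i$ with $i\ne j$. The group $\Sigma$ is finitely generated and fixes $[0,v_1,1]$. It contains the copy of $\Gamma_0$ at every $x\ne0$.

We define a quotient $G'$ of $\Gamma*(P\times P)$ by three finite sets of relations. Let $\iota$ be the diagonal map of $P$ into $P\times P$, and let $e$ be its splitting given by the two factors. The first two sets of relations say that
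\begin{itemize}
\item[(i)] $\Gamma$ commutes with $\iota(P)$;
\item[(ii)] $\Sigma$ commutes with $P\times P$.
\end{itemize}
Given $w=[x,v,f]$, choose $t\in T$ with $t(0)=x$ and $g\in\GL(V)$ with $gv_1=v$. Let $e_w$ be the conjugate of $e$ by $tg\Delta(f)$. By (i) it is a splitting of $\iota$. The coset $tg\Delta(f)\Sigma$ does not depend on the choices, so by (ii) neither does $e_w$.

The identity
\begin{equation}\label{equi}
\gamma e_w\gamma^{-1}=e_{\gamma w},\qquad w=[x,v,f],
\end{equation}
is immediate when $\gamma$ lies in $T$, in a copy of $\Gamma_0$ at a point other than $x$, or in the copy of $\GL(V)$ or of $\Delta(A)$ at $x$. It also holds when $v=v_i$ and $\gamma=(a_1,\dots,a_6)$ lies in the copy of $A^6$ at $x$. To see this we may assume that $x=0$. Write $\gamma=\Delta(a_i)\gamma'$. The element $\Delta(f)^{-1}\gamma'\Delta(f)$ has trivial $i$-th coordinate, so its conjugate by $g_i^{-1}$ lies in $\Sigma$. Hence $\gamma g_i\Delta(f)\Sigma=g_i\Delta(a_if)\Sigma$.

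Let $B\subset C(K,P)$ consist of the functions of the $18$ coordinates $\omega([x,v_i,1])$ with $x\in\{0,1/4,1/2\}$. It is a finite power of $P$ and is therefore finitely presented. So finitely many further relations ensure that
\begin{itemize}
\item[(iii)] there is a homomorphism $B\to G'$ taking $p_w^b$ to $e_w^b(p)$ for all $w=[x,v,1]$ with $x\in\{0,1/4,1/2\}$ and $v\ne0$.
\end{itemize}
This defines a finitely presented group $G'$. All its relations hold in $G$. More precisely, there is a homomorphism $G'\to G$ that is the identity on $\Gamma$ and takes $e_w^b(p)$ to $p_w^b$. We construct its inverse.

Fix $x$ and $f$. Conjugating (iii) by $t\Delta(f)$, where $t(0)=x$, gives a homomorphism $\theta_{x,f}$ from the group of functions of the six coordinates $\omega([x,v_i,f])$ to $G'$. It takes $p_w^b$ to $e_w^b(p)$ for every $w=[x,v,f]$, $v\ne0$.

We next show that for any three vectors $w_j=[x_j,y_j,f_j]$, $j=1,2,3$, the splittings $e_{w_j}$ are compatible. Suppose first that $y_1,y_2,y_3$ are linearly independent. The splittings of the three vectors $[x_j,v_j,1]$ are compatible, by (iii) and the transitivity of $T$ on three-element sets. Choose $g\in\GL(V)$ with $gv_j=y_j$. Conjugate by the element of $\bigoplus\Gamma_0$ that equals $g\cdot(f_1,f_2,f_3,1,1,1)$ at each of the points $x_j$ and is trivial elsewhere. By (\ref{equi}) we obtain the splittings $e_{w_j}$.

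Now let $y_1,y_2,y_3$ be arbitrary nonzero vectors. Since $\dim V=6$, there are $y_1',y_2',y_3'$ that are independent modulo the span of the $y_j$. Put $y_j''=y_j+y_j'$. Any three of the six vectors $y_j',y_j''$ are independent. Indeed, reduction modulo that span shows that a dependence would have to be $y_j'+y_j''=0$, which is false. By the previous case and lemma \ref{three}, the six splittings of the vectors $[x_j,y_j',f_j]$ and $[x_j,y_j'',f_j]$ are compatible. By uniqueness, the resulting homomorphism $C(\{0,1\}^6,P)\to G'$ agrees with $\theta_{x_j,f_j}$ on functions of the $j$-th pair of coordinates. Its restriction to functions of the three sums of these pairs therefore shows that the $e_{w_j}$ are compatible.

Apply lemma \ref{three} again, this time to the splittings of all basis vectors of $W$. We get a homomorphism $\theta:C(K,P)\to G'$. It extends each $\theta_{x,f}$, so $\theta(p_w^b)=e_w^b(p)$ for all $w=[x,v,f]$. Identity (\ref{equi}) applies whenever $w$ is a basis vector and $\gamma\in T\cup A^6\cup\GL(V)$. Hence $\theta$ is $\Gamma$-equivariant and extends to a homomorphism $G\to G'$. This homomorphism is onto, and its composition with $G'\to G$ is the identity. Thus $G\cong G'$, and the proposition is proved.

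\medskip
Write $g\in G$ as $u_g\gamma$ with $u_g\in C(K,P)$ and $\gamma\in\Gamma$, and let $G$ act on $K$ through $\Gamma$. Then
\begin{equation}\label{coc}
u_{gh}(\omega)=u_g(\omega)\,u_h(g^{-1}\omega).
\end{equation}
For a $\Gamma$-invariant probability measure $\nu$ on $K$ put
$$
\Phi_\nu(g)=\int_K\tau(u_g(\omega))\,d\nu(\omega).
$$
By (\ref{coc}) and invariance, $\Phi_\nu$ is a quasimorphism of defect at most $1$, and $\Phi_\nu(g^{-1})=-\Phi_\nu(g)$. In what follows $\nu$ always denotes such a measure.

\begin{proposition}\label{dual}
There is a constant $C$ such that for all $g\in G$
$$
\frac14\Bigl(\sup_\nu|\Phi_\nu(g)|-1\Bigr)\le\scl(g)\le C\Bigl(\sup_\nu|\Phi_\nu(g)|+1\Bigr).
$$
\end{proposition}
{\bf Proof.}
The first inequality is Bavard's duality applied to the homogenization of $\Phi_\nu$. For the second, let $\varphi$ be a homogeneous quasimorphism on $G$ with defect $D$.

We first check that $\varphi$ vanishes on $\Gamma$. For $g,h\in\bigoplus\Gamma_0$ choose $t\in T$ that moves the union of their supports off itself, and put $g'=tgt^{-1}$, $h'=tht^{-1}$. Then
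$$
\varphi(gg'hh')-\varphi(gg')-\varphi(hh')=2\bigl(\varphi(gh)-\varphi(g)-\varphi(h)\bigr).
$$
So the defect of $\varphi$ on $\bigoplus\Gamma_0$ is zero. This group is perfect, and hence $\varphi$ vanishes on it. The same argument applies to the simple subgroup of $T$ formed by the elements that are the identity near $0$. Every $t\in T$ is a product of two conjugates of such elements: take $t_1\in T$ equal to $t$ on one small arc and to the identity on another, and write $t=t_1(t_1^{-1}t)$. Thus $\varphi$ is bounded on $\Gamma$, and so it is zero there.

By lemma \ref{lamp}, for each clopen $U$ there is a number $\lambda(U)$ such that $\varphi(p_U)=\lambda(U)\tau(p)$ for all $p$. Since $\varphi$ is additive on commuting elements and invariant under conjugation, $\lambda$ is finitely additive and $\Gamma$-invariant, and $\varphi(u)=\int\tau(u)\,d\lambda$ for $u\in C(K,P)$.

The nonzero function $\tau$ is not a homomorphism, because $P$ is perfect. Fix $p,q$ with $c=|\tau(pq)-\tau(p)-\tau(q)|>0$. Testing $\varphi$ on $p_U,q_U$ gives $|\lambda(U)|\le D/c$. So $\lambda$ extends to a signed Borel measure, whose positive and negative parts are invariant and have mass at most $D/c$. Consequently
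$$
|\varphi(g)|\le|\varphi(u_g)|+D\le\frac{2D}{c}\sup_\nu|\Phi_\nu(g)|+D,
$$
and Bavard's duality finishes the proof.

\section{Examples of intermediate growth}

Let $\mu$ be an admissible measure on $G$ with support $S$. In this section $C$ and $c$ denote positive constants. They may depend on $\mu$ and change from line to line, but they do not depend on $\omega$ or $\nu$.

\begin{lemma}\label{bad}
There is $\kappa>0$ with the following property. Let $g,h$ be independent with law $\mu^{*m}$, and let $\eta=e^{-\kappa m/3}$. Then for every $\omega\in K$
$$
\Pr\bigl[(u_g(\omega),u_h(g^{-1}\omega))\mbox{ is $\eta$-bad}\,\bigr]\le Ce^{-cm}.
$$
\end{lemma}
{\bf Proof.}
Consider the space of bounded maps $F:K\to L^2(\Hy)$ with the supremum norm. The group $G$ acts on it isometrically by
$$(gF)(\omega)=u_g(\omega)F(g^{-1}\omega).$$
The matrices
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
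$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$
generate a free group that acts freely and properly on $\Hy$. So $L^2(\Hy)$ is a multiple of its regular representation. Take four constant functions in $C(K,P)$ that lift these matrices and their inverses. By Kesten's theorem \cite{Ke} their average acts with norm at most $\sqrt3/2$.

Since $G$ has no subgroup of index two, the support of some power of $\mu$ contains all four of them. This power acts with norm less than $1$. Hence $\mu^{*t}$ acts with norm at most $Ce^{-\kappa t}$, for some $\kappa>0$. Apply $\mu^{*t}$ to the constant map whose value is the indicator of the ball $B(o,1)$, evaluate at $\omega$, and take the scalar product with the indicator of $B(o,r+1)$. The area of the latter ball is at most $Ce^r$. We obtain
\begin{equation}\label{gap}
\Pr\bigl[\|u_{X_t}(\omega)\|\le r\bigr]\le Ce^{r/2-\kappa t}\qquad\mbox{for all $\omega$, $t$ and $r\ge0$.}
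\end{equation}

We may assume that $m$ is large, $g=X_m$ and $gh=X_{2m}$. Put $p=u_g(\omega)$ and $q=u_h(g^{-1}\omega)$. If $|\alpha(q)|^2<\eta^{-3}$, then $\|q\|\le\kappa m+\log4$. By (\ref{gap}), applied conditionally on $g$, this has probability at most $Ce^{-\kappa m/2}$.

Suppose now that $|1+\xi(p)\zeta(q)|<2\eta$. The first identity in (\ref{mult}) gives
$$
\frac12\bigl(\|p\|+\|q\|-\|pq\|\bigr)\ge s:=\frac{\kappa m}3-\log4 .
$$
Put $z_j=u_{X_j}(\omega)o$. The left side is the Gromov product of $z_0$ and $z_{2m}$ at $z_m$. So the points of the geodesics $[z_m,z_0]$ and $[z_m,z_{2m}]$ at distance $s$ from $z_m$ are a bounded distance apart.

The distances $d(z_j,z_{j+1})$ are bounded by a constant. In $\Hy$, a geodesic lies in the $C\log(l+2)$-neighbourhood of any path of length $l$ with the same endpoints \cite[III.H.1.6]{BH}. Hence our two points are within $C\log m$ of some $z_i$ and $z_j$ with $i\le m\le j$. It follows that
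$$j-i\ge cm,\qquad d(z_i,z_j)\le C\log m.$$
By (\ref{coc}), $d(z_i,z_j)=\|u_{X_i^{-1}X_j}(X_i^{-1}\omega)\|$. Apply (\ref{gap}) conditionally on $X_i$ and sum over $i,j$. The probability that such a pair exists is at most $m^Ce^{-cm}$. This proves the lemma.

\begin{lemma}\label{upper}
For every admissible $\mu$ there is $\delta>0$ such that $L_n\le Cn^{1-\delta}$.
\end{lemma}
{\bf Proof.}
Put $\Theta_\nu(g)=\int\vartheta(u_g)\,d\nu$. By proposition \ref{dual} and the inequality $|\tau-\vartheta/\pi|\le1/2$, it suffices to bound $\E\sup_\nu|\Theta_\nu(X_n)|$. The functions $\Theta_\nu$ have defect at most $\pi/2$. They satisfy $\Theta_\nu(g^{-1})=-\Theta_\nu(g)$ and $|\Theta_\nu(g)|\le C|g|$, where $|g|$ is the word length with respect to $S$.

For large $n$ let $m=\lfloor\log n/(4\log|S|)\rfloor$ and $N=\lfloor n/m\rfloor$. Write $X_{Nm}=g_1\cdots g_N$, where the $g_i$ are independent with law $\mu^{*m}$. Take $\eta$ as in lemma \ref{bad}, and put
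\begin{align*}
\psi_\nu(g,h)&=\Theta_\nu(gh)-\Theta_\nu(g),\\
b_\nu(g,h)&=\nu\{\omega:(u_g(\omega),u_h(g^{-1}\omega))\mbox{ is $\eta$-bad}\}.
\end{align*}
Apply lemma \ref{local} to $q_i=u_{g_i}((g_1\cdots g_{i-1})^{-1}\omega)$ and integrate over $\omega$. Since $\nu$ is invariant, we get
\begin{equation}\label{sum}
|\Theta_\nu(X_n)|\le Cm+N\eta+\Bigl|\sum_{i<N}\psi_\nu(g_i,g_{i+1})\Bigr|+\pi\sum_{i<N}b_\nu(g_i,g_{i+1}).
\end{equation}
Here $|\psi_\nu(g_i,g_{i+1})|\le Cm$ and $0\le b_\nu\le1$. We have $\E\psi_\nu(g_i,g_{i+1})=0$ by the symmetry of $\mu$, and $\E b_\nu(g_i,g_{i+1})\le Ce^{-cm}$ by lemma \ref{bad}.

Let $\ell(g,h)$ be the local time of the sequence $(g_i,g_{i+1})_{i<N}$ at $(g,h)$, that is, the number of its visits to this pair. Put
$$
Z=\sum_{g,h}|\ell(g,h)-\E\ell(g,h)|.
$$
Each of the two sums in (\ref{sum}) differs from its expectation by at most $CmZ$, and $Z$ does not depend on $\nu$. Therefore
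$$
\sup_\nu|\Theta_\nu(X_n)|\le Cm+CNe^{-cm}+CmZ.
$$
Visits at times that differ by more than $1$ are independent, so the variance of $\ell(g,h)$ is at most $3\E\ell(g,h)$. At most $|S|^{2m}$ pairs can be visited, and the local times add up to $N-1$. By concavity of the square root,
$$
\E Z\le\sum_{g,h}\sqrt{3\E\ell(g,h)}\le|S|^m\sqrt{3N}\le Cn^{3/4}.
$$
Thus $L_n\le Cn^{1-c}+Cn^{3/4}\log n$, and the lemma follows.

\begin{lemma}\label{lower}
For every $\varepsilon\in(0,1/2)$ there is a finite symmetric generating set $S$ of $G$ such that the simple random walk on $S$ satisfies
$$\lim_{n\to\infty}\Pr\bigl[\scl(X_n)\ge n^{1-\varepsilon}\bigr]=1.$$
\end{lemma}
{\bf Proof.}
We begin by describing the invariant measures that we use. For a subgroup $H\subset A$, the kernel of the natural map $W\to\bigoplus_xV\otimes\F[A/H]$ is $\Gamma$-invariant. Its annihilator is a closed invariant subgroup of $K$. Let $\nu_H$ be the Haar probability measure of this subgroup, and put $\Phi_H=\Phi_{\nu_H}$. Under $\nu_H$ the bits $\omega([0,v_1,f])$ are uniform, depend only on the coset $fH$, and are jointly independent over distinct cosets.

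Identify $A$ with the subgroup $A_1$ of $\Gamma$. Take $p_0,p_1$ from lemma \ref{lamp}, and let $u\in C(K,P)$ be equal to $p_b$ where $\omega([0,v_1,1])=b$. Put $R=360$. For
\begin{equation}\label{word}
g=uf_1uf_2\cdots uf_R,\qquad f_j\in A,
\end{equation}
identity (\ref{coc}) gives
$$u_g(\omega)=p_{b_1}\cdots p_{b_R},\qquad b_j=\omega([0,v_1,f_1\cdots f_{j-1}]).$$
Consider $\Psi_H=\Phi_{\{1\}}-\Phi_H$, a quasimorphism of defect at most $2$. Suppose that the products $f_i\cdots f_j$, $i\le j$, are all nontrivial. Then the bits $b_j$ are independent under $\nu_{\{1\}}$. Under $\nu_H$ they are equal if all $f_j$ lie in $H$, and independent if none of the products does. So lemma \ref{lamp} gives
\begin{equation}\label{signal}
\begin{array}{ll}
\Psi_H(g)\ge R/24=15&\mbox{if all $f_j$ lie in $H$,}\\[2pt]
\Psi_H(g)=0&\mbox{if no product $f_i\cdots f_j$ lies in $H$.}
\end{array}
\end{equation}

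We now choose $S$. Fix a finite symmetric generating set $S_0$ of $G$ containing $u$. The group $A$ contains a free group of infinite rank. So for every $d\ge2$ there are $a_1,\dots,a_d\in A\setminus S_0$ that freely generate a free group. Let $S=S_0\cup\{a_1^{\pm1},\dots,a_d^{\pm1}\}$, where $d$ is so large that
\begin{equation}\label{d}
6R\,\frac{\log\bigl(|S|/(2d-1)\bigr)}{\log(2d-1)}<\frac\varepsilon2 .
\end{equation}

Let $k=\lceil3\log n/\log(2d-1)\rceil$, $m=R(2k+2)$ and $N=\lfloor n/m\rfloor$. Divide the first $Nm$ steps of the walk into $N$ blocks of $m$ letters. Call a block {\it positive} if it is spelled as in (\ref{word}), each $f_j$ being a reduced word of length $2k+1$ in the letters $a_i^{\pm1}$. Call it {\it negative} if it is the formal inverse of a positive block, and {\it special} in either case. The words $f_j$ are the {\it labels} of the block. By (\ref{d}), the probability $q$ that a block is special satisfies
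$$
q\ge|S|^{-R}\Bigl(\frac{2d-1}{|S|}\Bigr)^{R(2k+1)}\ge n^{-\varepsilon/2}
$$
for large $n$. Let $M$ be the number of special blocks. We claim that the following statements hold with probability tending to $1$.
\begin{itemize}
\item[(a)] $M\ge Nq/2$, and at least $M/3$ of the special blocks are positive.
\item[(b)] Every run of non-special blocks has length less than $2q^{-1}\log n$.
\item[(c)] The $RM$ labels freely generate a free group of rank $RM$.
\end{itemize}
Statement (a) follows from Chebyshev's inequality, and (b) from the union bound. For (c), condition on the positions and signs of the special blocks. The labels are then at most $n$ independent uniform reduced words. Consider the initial segments of length $k$ of the labels and of their inverses. Any two of these coincide with probability at most $(2d-1)^{-k}\le n^{-3}$. So with probability at least $1-2/n$ they are all different. In that case the middle letter of each factor survives in any reduced product of labels and their inverses, and (c) follows.

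Condition on the positions and the contents of the special blocks, and assume (a), (b) and (c). Let $H$ be generated by the labels of the positive blocks. Write
$$X_{Nm}=Y_0g_1Y_1\cdots g_MY_M,$$
where $g_1,\dots,g_M$ are the special blocks. By (c) and (\ref{signal}), $\Psi_H(g_i)\ge15$ if $g_i$ is positive, and $\Psi_H(g_i)=-\Psi_H(g_i^{-1})=0$ if $g_i$ is negative. There are $2M+1$ factors and the defect is at most $2$. So (a) gives
$$
\Psi_H(X_{Nm})\ge5M-4M+\sum_{j=0}^M\Psi_H(Y_j).
$$

Under our conditioning $H$ is fixed and the $Y_j$ are independent. Each of them has a symmetric law, because the set of non-special blocks is closed under formal inversion. Hence the variables $\Psi_H(Y_j)$ are independent and have mean zero. If $Y_j$ consists of $l_j$ steps, then $|\Psi_H(Y_j)|\le Cl_j$. By (b), the variance of their sum is at most
$$
C\sum_jl_j^2\le Cn\max_jl_j\le Cn^{1+\varepsilon/2}\log^2n .
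$$
On the other hand $M\ge cn^{1-\varepsilon/2}/\log n$. Since $\varepsilon<1/2$, the variance is $o(M^2)$. So $\Psi_H(X_{Nm})\ge M/2$ with probability tending to $1$. The remaining steps change $\Psi_H$ by at most $Cm$. On this event $\sup_\nu|\Phi_\nu(X_n)|\ge M/4-Cm$, and proposition \ref{dual} gives $\scl(X_n)\ge n^{1-\varepsilon}$ for large $n$. The lemma is proved.

\medskip
Putting these statements together, we obtain the result announced in the introduction.

\begin{theorem}
The group $G$ is finitely presented and perfect, and it has the following properties.
\begin{enumerate}
\item For every admissible measure on $G$ there are $C,\delta>0$ such that $L_n\le Cn^{1-\delta}$ for all $n\ge1$.
\item There are finite symmetric generating sets $S_1,S_2,\dots$ of $G$ and numbers
$$\frac12<\beta_1<\beta_1'<\beta_2<\beta_2'<\dots<1,\qquad\beta_i\to1,$$
such that the simple random walk on $S_i$ satisfies
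$$
\lim_{n\to\infty}\Pr\bigl[n^{\beta_i}\le\scl(X_n)\le n^{\beta_i'}\bigr]=1,
$$
and $n^{\beta_i}\le L_n\le n^{\beta_i'}$ for all large $n$.
\end{enumerate}
\end{theorem}
{\bf Proof.}
The first assertion is proposition \ref{fp}, and property 1 is lemma \ref{upper}. We choose the data in property 2 inductively. Take $\beta_i<1$ larger than $1-2^{-i}$ and than all the numbers chosen earlier. Let $S_i$ be given by lemma \ref{lower} with $\varepsilon=(1-\beta_i)/2$. This yields both lower bounds. Let $\delta$ be given by lemma \ref{upper} for the simple random walk on $S_i$, and take $\beta_i'<1$ larger than $\beta_i$ and $1-\delta$. The upper bound on $L_n$ follows, and Markov's inequality gives the upper bound in probability.

\begin{thebibliography}{99}

\bibitem{Ba} G. Baumslag, A finitely presented metabelian group with a free abelian derived group of infinite rank, Proc. Amer. Math. Soc. 35 (1972).

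\bibitem{BjH} M. Bj\"orklund, T. Hartnick, Biharmonic functions on groups and limit theorems for quasimorphisms along random walks, Geom. Topol. 15 (2011).

\bibitem{BS} A. Borel, J.-P. Serre, Cohomologie d'immeubles et de groupes $S$-arithm\'etiques, Topology 15 (1976).

\bibitem{BH} M. Bridson, A. Haefliger, Metric spaces of non-positive curvature, Springer, 1999.

\bibitem{Ca} D. Calegari, scl, MSJ Memoirs 20, Math. Soc. Japan, 2009.

\bibitem{CM} D. Calegari, J. Maher, Statistics and compression of scl, Ergodic Theory Dynam. Systems 35 (2015).

\bibitem{CFP} J. Cannon, W. Floyd, W. Parry, Introductory notes on Richard Thompson's groups, Enseign. Math. 42 (1996).

\bibitem{Co} Y. de Cornulier, Finitely presented wreath products and double coset decompositions, Geom. Dedicata 122 (2006).

\bibitem{Er} A. Erschler (Dyubina), On the asymptotics of drift, arXiv:math/0101031.

\bibitem{GG} J.-M. Gambaudo, \'E. Ghys, Commutators and diffeomorphisms of surfaces, Ergodic Theory Dynam. Systems 24 (2004).

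\bibitem{GS} M. Goldstein, W. Schlag, H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions, Ann. of Math. 154 (2001).

\bibitem{Hu} K. Hutchinson, The second homology of $\SL_2$ of $S$-integers, J. Number Theory 159 (2016).

\bibitem{Ke} H. Kesten, Symmetric random walks on groups, Trans. Amer. Math. Soc. 92 (1959).

\bibitem{KM} S. Krsti\'c, J. McCool, Presenting $\GL_n(k\langle T\rangle)$, J. Pure Appl. Algebra 141 (1999).

\bibitem{MRS} A. Morgan, A. Rapinchuk, B. Sury, Bounded generation of $\SL_2$ over rings of $S$-integers with infinitely many units, Algebra Number Theory 12 (2018).

\bibitem{Ru} D. Ruelle, Rotation numbers for diffeomorphisms and flows, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 42 (1985).

\end{thebibliography}

\end{document}
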